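# Statistical Quantum Phase Estimation: Sample Reuse and Optimal Trade-offs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the cost of estimating a ground state energy from randomly sampled Hamiltonian terms. Let $\lambda$ be the total Pauli weight, $\Delta$ the precision and $\eta$ a lower bound on the squared overlap of the trial state with the ground space. Statistical quantum phase estimation (SQPE) uses $\tilde O(\lambda^2\Delta^{-2}\eta^{-2})$ sampled gates. We give an algorithm that uses $O(\lambda^2\Delta^{-2}\eta^{-1/2}\log^2(1/\eta))$. It needs no spectral gap, and the count is independent of the number of terms. The algorithm accumulates the eigenvalues of sampled Pauli operators in a coherent counter and reuses each sampled circuit within amplitude amplification. In a black-box model, we prove that reuse is necessary to improve on $\lambda^2\Delta^{-2}\eta^{-1}$, and that our trade-off between circuit length and trial state calls is optimal up to logarithms. We also give a single-ancilla version with the asymptotic circuit length of SQPE and quadratically fewer runs, and a rigorous estimator that does not take $\eta$ as an input.

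## I. Introduction

The ground state energy (GSE) of a Hamiltonian $H=\sum_{j=1}^L\alpha_jP_j$ can be estimated on a quantum computer from a trial state whose squared overlap with the ground space is at least $\eta$. Given an oracle for a block encoding or for time evolution, amplitude amplification yields a cost proportional to $\eta^{-1/2}$ up to logarithms [1], [2]. The optimal number of time evolution queries is now known [3]. Deterministic circuits for these oracles grow with $L$, which is large in electronic structure problems. Random compilers such as qDRIFT [4] replace the dependence on $L$ by a quadratic dependence on $\lambda=\sum_j|\alpha_j|$.

Our starting point is the SQPE method of Wan, Berta and Campbell [5], which combines random compilation with the cumulative distribution approach of Lin and Tong [6]. It runs $\tilde O(\eta^{-2})$ Hadamard tests, each with $O(\lambda^2\Delta^{-2}\log^2(1/\eta))$ Pauli rotations. Surana and Allen [7] treat signed weights, halve the number of runs, and use changepoint detection when $\eta$ is unknown (see also [8]). Günther et al. [9] lower the cost of Hadamard tests by treating large terms deterministically. Wang et al. [10] place qDRIFT inside quantum signal processing. For the related task of estimating ground state properties, they improve the overlap dependence to $\eta^{-1}$. To our knowledge, no earlier general method with a cost independent of $L$ does better than $\eta^{-1}$.

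Two obstacles separate these methods from $\eta^{-1/2}$: i) Hadamard tests must resolve a signal of size $\eta$ against noise of constant variance; and ii) the cost of random compilation is quadratic in the total evolution time, so $\eta^{-1/2}$ rounds of amplification cost a factor $\eta^{-1}$. We remove both. Our contributions are:

- A GSE algorithm using $\tilde O(\lambda^2\Delta^{-2}\eta^{-1/2})$ sampled gates, with a parameter that trades total cost against circuit length (Theorem 1).
- A single-ancilla version with $\tilde O(\eta^{-1})$ runs (Corollary 1), and an estimator that adapts to the true overlap (Theorem 2).
- Lower bounds showing that circuits which never reuse a sampled term need $\Omega(\lambda^2\Delta^{-2}\eta^{-1})$ gates, and that our trade-off is nearly optimal (Theorem 3).

The table compares the costs at constant failure probability, with $\delta=\Delta/\lambda$.

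| Method | Ancillae | Runs | Gates per run | Total gates |
|---|---|---|---|---|
| SQPE [5], [7] | 1 | $\tilde O(\eta^{-2})$ | $O(\delta^{-2}\log^2\frac1\eta)$ | $\tilde O(\delta^{-2}\eta^{-2})$ |
| Corollary 1 | 1 | $\tilde O(\eta^{-1})$ | $O(\delta^{-2}\log^2\frac1\eta)$ | $O(\delta^{-2}\eta^{-1}\log^2\frac1\eta)$ |
| Theorem 2 | logarithmic | $O(\eta^{-1})$ | $O(\delta^{-2}\log\frac1\eta)$ | $O(\delta^{-2}\eta^{-1}\log\frac1\eta)$ |
| Theorem 1 | logarithmic | $\tilde O(\eta^{-1/2})$ | at most $O(\delta^{-2}\eta^{-1/2}\log\frac1\eta)$ | $O(\delta^{-2}\eta^{-1/2}\log^2\frac1\eta)$ |

The closest precedent for the role of reuse is the work of Buchholz, Kübler and Schölkopf on quantum bandits [11], which builds on [12]. They obtain a square-root speedup from reusable reward oracles and prove that single-use oracles give none. Their oracles correspond to Hamiltonian terms that are all diagonal in one basis. For noncommuting terms, the sampled gates disturb the ground state, and a typical sampled circuit may have no low-energy amplitude at all. Lemmas 1 and 2 address these two difficulties.

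Section II sets up the model and proves the two lemmas. Section III gives the algorithm and its complexity. Section IV treats the ancilla count and unknown $\eta$. Section V states the lower bounds, which are proved in the Appendix, and Section VI concludes.

## II. Randomized Phase Estimation Framework

### A. Preliminaries

We write $\mathbb E$ for expectation and $A\preceq B$ when $B-A$ is positive semidefinite. The notation $\tilde O$ hides factors polylogarithmic in $\lambda/\Delta$ and $1/\eta$. All implied constants are absolute. We assume that $\eta$, $\delta=\Delta/\lambda$ and the failure probability $\zeta$ lie in $(0,1/2]$.

### B. Setting

The $P_j$ are $n$-qubit Pauli operators and the $\alpha_j$ are real. A *sample* is the random operator
$$Q=\operatorname{sgn}(\alpha_j)P_j\quad\text{with probability }|\alpha_j|/\lambda .$$
Thus $\mathbb EQ=\hat H:=H/\lambda$, and $\Pi_\pm(Q)=(I\pm Q)/2$ are projectors.

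Let $\beta_0$ be the GSE, $e_0=\beta_0/\lambda$, and $\Pi_0$ the ground space projector. The trial state $|\phi\rangle$ has overlap $p_0=\|\Pi_0|\phi\rangle\|^2\ge\eta$. Put $|g\rangle=\Pi_0|\phi\rangle/\sqrt{p_0}$.

A *sampled circuit* draws independent samples $Q_1,Q_2,\dots$. It has ancillae and one system register per run, prepared in $|\phi\rangle$. It applies arbitrary ancilla unitaries and two kinds of gates on a system register:
$$\begin{aligned}
\text{term gate:}&\quad A_+\otimes\Pi_+(Q_i)+A_-\otimes\Pi_-(Q_i),\\
\text{state gate:}&\quad B_1\otimes|\phi\rangle\langle\phi|+B_0\otimes(I-|\phi\rangle\langle\phi|).
\end{aligned}\tag{1}$$
Here $A_\pm,B_0,B_1$ are ancilla unitaries. The output is obtained by measuring the ancillae. The controlled Pauli operators and controlled Pauli rotations of SQPE are term gates.

We count four resources:

- $N_s$, the number of runs;
- $N_g$, the largest number of term gates in one run;
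- $T$, the total number of term gates;
- $R$, the number of trial state calls, defined as $N_s$ plus the number of state gates.

### C. Randomized Counting Lemma

Fix $u\in(0,1]$ and an integer $r\ge64/u^2$. Let $w$ be the power of two with $ru/4<w\le ru/2$. Take a counter register with value operator $C$ and shift $S|c\rangle=|c+1\rangle$. Hadamard gates prepare it in
$$|\chi\rangle=w^{-1/2}\sum_{c=0}^{w-1}|c\rangle .$$
Let $V$ be this preparation followed by $G(Q_1),\dots,G(Q_r)$, where
$$G(Q)=S\otimes\Pi_+(Q)+I\otimes\Pi_-(Q).\tag{2}$$
The energy reading is $Y=2C/r-1$.

A counter of $\lceil\log_2(r+w)\rceil$ qubits never overflows under $V$, so we analyze it on $\mathbb Z$. To implement $G(Q)$, compute the eigenvalue of $Q$ into a work qubit, apply a controlled increment, and uncompute. This takes Clifford gates, $O(\log r)$ Toffoli gates and $O(\log r)$ work qubits. In the Fourier basis of the counter, $V$ is a von Neumann pointer measurement compiled by qDRIFT [4]. The usual qDRIFT error decreases only as $1/r$. We show that the probability of a reading below the GSE decreases exponentially.

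**Lemma 1.** *(a) For every input state of the system and every $v>0$, over the samples and the measurement,*
$$\Pr(Y\le e_0-v)\le e^{-rv^2/2}.$$
*(b) For the trial state,*
$$\mathbb E\,\big\|\mathbf 1[Y\le e_0+u]\,V|0\rangle|\phi\rangle\big\|\ge\sqrt{p_0}/2 .$$

*Proof.* Put $q=(1+e_0)/2$ and let $\xi$ be binomial with parameters $r$ and $q$.

(a) Let $f:\mathbb Z\to[0,1]$ be nonincreasing. From (2),
$$G(Q)^\dagger(f(C)\otimes I)G(Q)=f(C)\otimes I-\big(f(C)-f(C+1)\big)\otimes\Pi_+(Q).$$
We have $f(C)-f(C+1)\succeq0$ and $\mathbb E\,\Pi_+(Q)=(I+\hat H)/2\succeq qI$. Hence
$$\mathbb E\big[G(Q)^\dagger(f(C)\otimes I)G(Q)\big]\preceq(\mathcal Tf)(C)\otimes I,$$
where $(\mathcal Tf)(c)=qf(c+1)+(1-q)f(c)$ is again nonincreasing. Apply this to the independent samples $Q_r,\dots,Q_1$ in turn. The final mean of $f(C)$ is at most
$$\langle\chi|(\mathcal T^rf)(C)|\chi\rangle\le(\mathcal T^rf)(0)=\mathbb Ef(\xi).$$
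Take $f$ to be the indicator of $c\le r(q-v/2)$ and apply Hoeffding's inequality.

(b) Since $|g\rangle$ is an eigenvector of $\hat H$,
$$(I\otimes\langle g|)\,\mathbb EG(Q)=\big(qS+(1-q)I\big)\otimes\langle g| .$$
Let $c_0=\lfloor rq\rfloor$ and $|\chi'\rangle=S^{c_0}|\chi\rangle$. By independence,
$$\mathbb E\,\langle\chi'|\langle g|V|0\rangle|\phi\rangle=\sqrt{p_0}\;\mathbb E\langle\chi'|S^\xi|\chi\rangle\ge\sqrt{p_0}\left(1-\frac{\mathbb E|\xi-c_0|}{w}\right).$$
Now $\mathbb E|\xi-c_0|\le\sqrt r/2+1\le\sqrt r$ and $w>ru/4\ge2\sqrt r$. The right side is therefore at least $\sqrt{p_0}/2$. The vector $|\chi'\rangle$ is supported on $C\le rq+w$, where $Y\le e_0+u$. The Cauchy–Schwarz inequality gives the claim. ∎

We isolate the property needed below. Consider a random unitary $V$ and an ancilla projector $\Pi$, and put $a=\|\Pi V|0\rangle|\phi\rangle\|$. Call $(V,\Pi)$ an *$(x,u,\epsilon)$-filter* if
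$$e_0\ge x+u\ \Rightarrow\ \mathbb Ea^2\le\epsilon,\qquad\quad e_0\le x-u\ \Rightarrow\ \mathbb Ea\ge\sqrt\eta/2 .\tag{3}$$
By Lemma 1, the counter with $\Pi=\mathbf 1[Y\le x]$ is such a filter when
$$r=\big\lceil u^{-2}\max\{64,\,2\ln(1/\epsilon)\}\big\rceil .\tag{4}$$

### D. Exploiting Sample Reuse

Once its samples are drawn, $V$ is a fixed unitary. Running the same samples backwards inverts it exactly. We can therefore amplify $a$ without increasing $r$.

Amplifying a single draw does not work, however. Take $H=(1-\kappa)Z+\kappa X$ with small $\kappa$, and $|\phi\rangle=|0\rangle$. Then $e_0\approx-1$ and $p_0\approx\kappa^2/4$. With probability at least $1-r\kappa$ every sample equals $Z$, and in that case $a=0$ at the threshold $x=0$. The mean in (3) can thus come entirely from rare draws with large amplitude.

We therefore amplify many draws briefly and a few draws for longer. The equal division of effort among scales follows the restart strategy of Luby, Sinclair and Zuckerman [13]. The random iteration count follows Boyer et al. [14].

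**Algorithm 1: Threshold test**

*Inputs:* an $(x,u,\eta/4000)$-filter and a power of two $M$ with $1\le M\le\eta^{-1/2}$.

1. Set $\Gamma=60/(M\eta)$.
2. For each $m\in\{1,2,4,\dots,M\}$, perform $\lceil\Gamma/m\rceil$ independent runs of the following form.
   - Draw $V$, and draw $k$ uniformly from $\{0,\dots,m-1\}$.
   - Prepare $V|0\rangle|\phi\rangle$.
   - Apply $V(2|0,\phi\rangle\langle0,\phi|-I)V^\dagger(I-2\Pi)$ a total of $k$ times, keeping the same $V$.
   - Measure $\{\Pi,I-\Pi\}$.
3. Accept if any run gives the outcome $\Pi$.

The reflection about $|0,\phi\rangle$ is a state gate. It uses the trial state preparation circuit, its inverse and a multi-controlled phase.

**Lemma 2.** *Algorithm 1 accepts with probability at least $3/4$ if $e_0\le x-u$, and at most $1/4$ if $e_0\ge x+u$. It makes $O(\Gamma)$ runs, $O(\Gamma\log 2M)$ trial state calls, and $O(\Gamma\log2M)$ uses of $V$ or $V^\dagger$. Each run has fewer than $2M$ such uses.*

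*Proof.* Since $\Gamma\ge M$, we have $\lceil\Gamma/m\rceil\le2\Gamma/m$. A run at scale $m$ has at most $m$ trial state calls and at most $2m-1$ uses of $V$ or $V^\dagger$. Summing over scales gives the counts.

Write $a=\sin\vartheta$ with $\vartheta\in[0,\pi/2]$. Given $V$, the amplitude amplification formula [14], [15] shows that a run at scale $m$ succeeds with probability
$$s_m(a)=\frac1m\sum_{k=0}^{m-1}\sin^2\big((2k+1)\vartheta\big).$$

Suppose $e_0\ge x+u$. Since $s_m(a)\le4m^2a^2$, the acceptance probability is at most
$$\sum_m\frac{2\Gamma}{m}\cdot4m^2\cdot\frac{\eta}{4000}\le\frac{16\,\Gamma M\eta}{4000}<\frac14 .$$

Suppose $e_0\le x-u$. For a given $a$, let $m$ be the largest scale with $(2m-1)\vartheta\le\pi/2$. The scale $1$ always qualifies. We have $\sin y\ge2y/\pi$ on $[0,\pi/2]$, and the mean of $(2k+1)^2$ is $(4m^2-1)/3\ge m^2$. Hence
$$s_m(a)/m\ge4m\vartheta^2/\pi^2 .$$
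If $m=M$, this is at least $Ma^2/(2\pi)$. Otherwise $(4m-1)\vartheta>\pi/2$, so $m\vartheta>\pi/8$ and it is at least $a/(2\pi)$. In both cases
$$\sum_m\frac{s_m(a)}m\ge\frac{\min\{a,Ma^2\}}{2\pi}\ge\frac{f_M(a)}{2\pi},\qquad f_M(a)=\frac{Ma^2}{1+Ma}.$$
The function $f_M$ is increasing and convex on $[0,\infty)$. Jensen's inequality, (3) and $M\sqrt\eta\le1$ give
$$\mathbb Ef_M(a)\ge f_M(\sqrt\eta/2)\ge M\eta/6 .$$
The runs are independent, so they all fail with probability at most
$$\exp\Big(-\Gamma\sum_m\frac{\mathbb Es_m(a)}{m}\Big)\le e^{-5/\pi}<\frac14 .\qquad∎$$

## III. Modified Phase Estimation Algorithm

The inputs are:

- the Pauli decomposition of $H$ and a circuit preparing $|\phi\rangle$;
- the precision $\Delta$, the overlap bound $\eta$ and the failure probability $\zeta$.

The only free parameter is a power of two $M$ with $1\le M\le\eta^{-1/2}$, which sets the circuit length. As in [1], [2], we locate the GSE by a binary search with overlapping intervals.

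**Algorithm 2: Binary search for the GSE**

1. Set $[x_-,x_+]=[-1,1]$ and $N_{iter}=\lceil\log_{3/2}(1/\delta)\rceil$.
2. For $j=N_{iter},\dots,1$:
   - Set $x=(x_-+x_+)/2$ and $u_j=(x_+-x_-)/6$.
   - Run Algorithm 1 with the counter filter for $(x,u_j,\eta/4000)$. The number of repetitions is the least odd integer that is at least $8\ln(j(j+1)/\zeta)$.
   - If a majority accept, set $x_+=x+u_j$. Otherwise set $x_-=x-u_j$.
3. Return $\tilde\beta_0=\lambda(x_-+x_+)/2$.

**Theorem 1.** *With probability at least $1-\zeta$, Algorithm 2 returns $\tilde\beta_0$ with $|\tilde\beta_0-\beta_0|\le\Delta$. Its worst-case costs are*
$$N_g=O\Big(M\frac{\lambda^2}{\Delta^2}\log\frac1\eta\Big),\qquad T=O\Big(\frac{\lambda^2}{\Delta^2}\,\frac{\log2M}{M\eta}\,\log\frac1\eta\,\log\frac1\zeta\Big),$$
$$N_s=O\Big(\frac{N_{iter}}{M\eta}\log\frac{N_{iter}}\zeta\Big),\qquad R=O\Big(\frac{N_{iter}\log 2M}{M\eta}\log\frac{N_{iter}}\zeta\Big).$$
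*Apart from workspace for the trial state calls, it uses $O\big(\log(\frac\lambda\Delta\log\frac2\eta)\big)$ ancillae. For the largest admissible $M$,*
$$T=O\Big(\frac{\lambda^2}{\Delta^2\sqrt\eta}\,\log^2\frac1\eta\,\log\frac1\zeta\Big).$$

*Proof.* An update can remove $e_0$ from the interval only if the majority accepts when $e_0>x+u_j$, or rejects when $e_0<x-u_j$. By Lemma 2 and Hoeffding's inequality, this has probability at most $\zeta/(j(j+1))$, conditional on the earlier steps. These bounds sum to at most $\zeta$. Each step multiplies the width by $2/3$, so the final width is at most $2\delta$. This proves correctness.

The choice of $N_{iter}$ gives $u_j>(\delta/3)(3/2)^{j-1}$. By (4), the filter at step $j$ has
$$r_j=O\big((4/9)^j\,\delta^{-2}\log(1/\eta)\big)$$
term gates. The bounds on $N_g$, $N_s$, $R$ and the ancillae follow from Lemma 2. Finally,
$$T=O\Big(\Gamma\log 2M\sum_jr_j\log\frac{j(j+1)}{\zeta}\Big),$$
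and $\sum_{j\ge1}(4/9)^j\log(j(j+1)/\zeta)=O(\log(1/\zeta))$. ∎

For $M=1$ the algorithm has no state gates and reuses no samples.

## IV. Other Considerations

### A. Number of Ancillae

The counter can be replaced by controlled Pauli rotations, at the cost of one more factor of $\log(1/\eta)$. The construction combines eigenvalue filtering [2] with qDRIFT, as in [10]. It uses two published results.

- For $u\in(0,1]$ and $\kappa\in(0,1/2)$, there is a trigonometric polynomial $F$ of degree $d=O(u^{-1}\log(1/\kappa))$ with $|F|\le1+\kappa$ everywhere, $|F-1|\le\kappa$ on $[u,\pi-u]$, and $|F|\le\kappa$ on $[-\pi+u,-u]$ [5].
- Let $f$ be a polynomial of degree $D$ with $|f|\le1$ on the unit circle. Then $f(U)$ is the $\langle0|\cdot|0\rangle$ block of a single-ancilla circuit consisting of $D$ controlled-$U$ gates and $D+1$ ancilla gates [16].

**Corollary 1.** *The GSE can be estimated to within $\Delta$, with probability at least $1-\zeta$, using one ancilla with intermediate measurements, single-qubit gates and controlled Pauli rotations. The costs are*
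$$N_s=O\Big(\frac{N_{iter}}\eta\log\frac{N_{iter}}\zeta\Big),\quad N_g=O\Big(\frac{\lambda^2}{\Delta^2}\log^2\frac1\eta\Big),\quad T=O\Big(\frac{\lambda^2}{\Delta^2\eta}\log^2\frac1\eta\log\frac1\zeta\Big).$$
*For every $M$, Theorem 1 also holds with $O(\log\log(4/\eta))$ ancillae if $N_g$ and $T$ are multiplied by $\log(1/\eta)$.*

*Proof.* We construct an $(x,u,\epsilon)$-filter for $|x|\le1$ and $\epsilon=\eta/4000$. Let $K$ be the least positive integer with $(3K)^{-K}\le\epsilon$, and put $\kappa=1/(6K)$. Take $U=e^{-i\hat H}$ and the polynomial of degree at most $2d$ defined by
$$f(e^{-iy})=e^{-idy}F(x-y)/(1+\kappa).$$
On the spectrum of $\hat H$ we have $|x-y|\le2<\pi-u$.

Replace each controlled-$U$ by $\ell=\lceil8d/\kappa\rceil$ controlled rotations $e^{-iQ/\ell}$ with independent samples. Compare one such rotation with controlled-$e^{-i\hat H/\ell}$. The first-order terms agree in expectation. By Taylor's theorem, the mean operator differs by at most $1/\ell^2$, and the mean channel by at most $4/\ell^2$ in diamond norm. Over the $2d\ell$ rotations, both errors total at most $\kappa$.

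Let $W$ be the resulting random $\langle0|\cdot|0\rangle$ block. If $e_0\ge x+u$, then
$$\mathbb E\,W^\dagger W\preceq(\kappa^2+\kappa)I\preceq2\kappa I .$$
Suppose instead that $e_0\le x-u$. Since $\mathbb Ee^{-iQ/\ell}=\cos(1/\ell)I-i\sin(1/\ell)\hat H$, the operator $\mathbb EW$ is a function of $\hat H$. Its eigenvalue on $|g\rangle$ has modulus at least $(1-\kappa)/(1+\kappa)-\kappa\ge1-3\kappa$.

Apply $K$ independent stages and accept if the ancilla is $0$ after every stage. Then $a=\|W_K\cdots W_1|\phi\rangle\|$. In the first case, $\mathbb Ea^2\le(2\kappa)^K\le\epsilon$. In the second,
$$\mathbb Ea\ge|\langle g|(\mathbb EW)^K|\phi\rangle|\ge\sqrt{p_0}\,(1-3\kappa)^K\ge\sqrt{p_0}/2 .$$
Thus (3) holds, with $2Kd\ell=O(u^{-2}K^2\log^2 6K)=O(u^{-2}\log^2(1/\epsilon))$ rotations.

For $M=1$, measure the ancilla after each stage. For $M>1$, count the failed stages coherently in $\lceil\log_2(K+1)\rceil$ further qubits, as in [17], and let $\Pi$ project onto count zero. The proof of Theorem 1 then applies with the new filter cost. ∎

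### B. Unknown $\eta$

The changepoint estimator of [7] does not use $\eta$, but it has no proved error bound. Lemma 1 gives such a bound for the familiar rule of keeping the lowest energy observed.

For $i=1,2,\dots$, run the counter circuit on $|\phi\rangle$ with new samples, $u=\delta$, and
$$r_i=\big\lceil\delta^{-2}\max\{64,\ 2\ln(2i(i+1)/\zeta)\}\big\rceil .$$
Let $Y_i$ be the reading, and put $\tilde\beta^{(N)}=\lambda\min_{i\le N}Y_i$.

**Theorem 2.** *With probability at least $1-\zeta$, both of the following hold:*

*(a) $\tilde\beta^{(N)}\ge\beta_0-\Delta$ for every $N$;*

*(b) $|\tilde\beta^{(N)}-\beta_0|\le\Delta$ for every $N\ge4\ln(2/\zeta)/p_0$.*

*Proof.* By Lemma 1(a), the probability that some $Y_i\le e_0-\delta$ is at most $\sum_i\zeta/(2i(i+1))=\zeta/2$. By Lemma 1(b) and Jensen's inequality, each run gives $Y_i\le e_0+\delta$ with probability at least $p_0/4$. The first $\lceil4\ln(2/\zeta)/p_0\rceil$ runs all miss this event with probability at most $\zeta/2$. ∎

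Hence $\tilde\beta^{(N)}+\Delta$ is an upper confidence bound on the GSE under any stopping rule. A bound on $p_0$ is needed only to know when (b) applies. Given $\eta$, one may stop after $\lceil4\ln(2/\zeta)/\eta\rceil$ runs, each with $O(\lambda^2\Delta^{-2}\log\frac1{\eta\zeta})$ term gates. At fixed $\zeta$, this improves both the number of runs and the number of term gates per run in [5], [7].

## V. Lower Bounds

In this section the gate sequence of a sampled circuit is fixed in advance. It may depend on $n,\lambda,\Delta,\eta$ and on independent random coins. It has access to $H$ and $|\phi\rangle$ only through the initial states and the gates (1). Ancilla operations may depend on earlier outcomes, by deferred measurement. Algorithm 2 has this form, because only its thresholds are adaptive.

Call a sampled circuit *fresh* if no sample occurs in two term gates of the same run. The SQPE circuits of [5], [7] are fresh. So is any circuit in this model that implements each time evolution by an independent qDRIFT sequence.

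**Theorem 3.** *Let $\eta\le1/4$ and $\Delta\le\lambda/6$. Suppose a family of sampled circuits estimates $\beta_0$ to within $\Delta$, with probability at least $2/3$, on every instance of Pauli weight $\lambda$ with $p_0\ge\eta$. Let $T$, $R$ and $N_g$ be worst-case bounds on its resources that are independent of $n$ and $L$.*

*(a) If the circuits are fresh, then $T=\Omega\big(\lambda^2/(\Delta^2\eta)\big)$, however large $R$ is.*

*(b) In all cases,*
$$R\Big(N_g+\frac{\lambda^2}{\Delta^2}\Big)=\Omega\Big(\frac{\lambda^2}{\Delta^2\eta}\Big)\qquad\text{and}\qquad RT=\Omega\Big(\frac{\lambda^2}{\Delta^2\eta}\Big).$$

At constant $\zeta$, part (a) shows that Theorem 2 is optimal among fresh circuits up to one factor of $\log(1/\eta)$. It also shows that Theorem 1 beats every such fresh family by a factor $\Omega(\eta^{-1/2}/\log^2(1/\eta))$.

Theorem 1 has $RN_g=\tilde O(\lambda^2\Delta^{-2}\eta^{-1})$ for every $M$. It therefore meets part (b), up to logarithms, along the whole trade-off curve. For the largest $M$, its total gate count is nearly optimal among algorithms that make $\tilde O(\eta^{-1/2})$ trial state calls.

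## VI. Conclusion

We have lowered the overlap dependence of randomized GSE estimation to $\eta^{-1/2}$, up to logarithms, while keeping the number of sampled gates independent of $L$ and $n$. The proof combines a one-sided tail bound for a coherent counter with amplification of reused circuits at several scales. The full speedup requires longer circuits and the inverse of the trial state preparation. Without either, the dependence is $\eta^{-1}$.

The results are analytical, and we have not optimized constants. The lower bounds use instances with large $n$ and $L$, and they do not cover algorithms that exploit an explicit description of $H$. We leave open whether $T=\Omega(\lambda^2\Delta^{-2}\eta^{-1/2})$ holds when trial state calls are unrestricted. The analogous bound for bandits is conjectured in [11].

## Appendix: Proof of Theorem 3

### A. Hard Instances

Rescale so that $\lambda=1$, and put $\sigma=3\delta\le1/2$. For $b_1,\dots,b_n\in\{0,\pm\sigma\}$, let
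$$H=\bigotimes_{y=1}^n\Big(\frac{1+b_y}2I+\frac{1-b_y}2Z\Big)=\bigotimes_{y=1}^n\operatorname{diag}(1,b_y).$$
Its Pauli weights are nonnegative and sum to $1$. A sample is $Q_i=\bigotimes_y\operatorname{diag}(1,z_{yi})$, where the $z_{yi}$ are independent signs with means $b_y$.

Let $|y\rangle$ be the basis state with a single $1$, in position $y$, and take $|\phi\rangle=n^{-1/2}\sum_y|y\rangle$. Then $Q_i|y\rangle=z_{yi}|y\rangle$. Consider two instances.

- All $b_y$ are $0$. Then $e_0=0$ and $p_0=1$.
- Each of the values $\sigma$ and $-\sigma$ occurs $\lceil\eta n\rceil$ times, and the other $b_y$ are $0$. Then $e_0=-\sigma$ and $p_0\ge\eta$.

Say that a circuit accepts if its estimate is below $-\sigma/2$. The acceptance probabilities on the two instances differ by at least $1/3$. For each $n$, fix the circuit's coins so that this remains true, and relabel so that it uses only $Q_1,\dots,Q_T$.

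For a distribution $\nu$ on $\{\pm1\}^T$, replace each system register by its own copy of $L^2(\nu)$. Let the constant function $1$ play the role of $|\phi\rangle$, and multiplication by $z_i$ the role of $Q_i$. Denote the resulting acceptance probability by $\mathcal P(\nu)$.

Let $\hat\nu$ be the empirical distribution of the strings $z_y=(z_{y1},\dots,z_{yT})$. The map $f\mapsto n^{-1/2}\sum_yf(z_y)|y\rangle$ is an isometry on $L^2(\hat\nu)$ that respects both kinds of gates. Given the samples, the circuit therefore accepts with probability $\mathcal P(\hat\nu)$.

Equivalently, $\mathcal P(\nu)$ is obtained on $\mathbb C^{2^T}$ with trial state $\sqrt\nu$. Telescoping over the trial state calls gives
$$|\mathcal P(\nu)-\mathcal P(\nu')|=O\big(R\,\|\sqrt\nu-\sqrt{\nu'}\|\big),$$
uniformly in the circuit.

Let $\mu_b$ be the law of $T$ independent signs of mean $b$. As $n\to\infty$, $\hat\nu$ converges in probability to $\mu_0$ in the first instance, and to
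$$\nu_1=(1-2\eta)\mu_0+\eta\mu_\sigma+\eta\mu_{-\sigma}$$
in the second. Since $T$ and $R$ do not depend on $n$, the circuit for a sufficiently large $n$ satisfies
$$|\mathcal P(\nu_1)-\mathcal P(\mu_0)|\ge1/4 .\tag{5}$$
We now bound the left side from above.

### B. Fresh Circuits

**Coordinates.** Let $\pi_0=1-2\eta$ and $\pi_{\pm\sigma}=\eta$. Embed $L^2(\nu_1)$ in $\bigoplus_bL^2(\mu_b)$ by $f\mapsto\bigoplus_b\sqrt{\pi_b}\,f$. In sector $b$, use the orthonormal basis $1$, $(z_i-b)/\sqrt{1-b^2}$ for coordinate $i$. A register then becomes a three-level label together with $T$ qubits. The trial state is $|s\rangle|0\cdots0\rangle$, with $|s\rangle=\sum_b\sqrt{\pi_b}|b\rangle$.

Put $h=\sum_bb|b\rangle\langle b|$. For any label state $|\psi\rangle$,
$$Q_i|\psi\rangle|0\rangle_i=h|\psi\rangle|0\rangle_i+\sqrt{1-h^2}\,|\psi\rangle|1\rangle_i .$$
Also $\langle s|h|s\rangle=0$ and $\gamma:=\|h|s\rangle\|=\sigma\sqrt{2\eta}$. In a fresh circuit, qubit $i$ is in $|0\rangle$ when the only term gate that uses it is applied.

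Write a term gate as $U=A_0\otimes I+A_1\otimes Q_i$, where $A_0=(A_++A_-)/2$ and $A_1=(A_+-A_-)/2$. Then
$$A_0^\dagger A_0+A_1^\dagger A_1=I,\qquad A_0^\dagger A_1=-A_1^\dagger A_0 .\tag{6}$$
For each register define the projector
$$\Lambda=(I-|s\rangle\langle s|)\otimes|0\cdots0\rangle\langle0\cdots0| .$$
Let $\Psi$ be the global state just before the $t$-th term gate. Put $j_t=\|A_1\Lambda\Psi\|$, with $\Lambda$ taken on the register on which that gate acts.

**Bound on $\sum_tj_t$.** Let $v\otimes|\phi\rangle$ be the component of $\Psi$ in which this register is in the trial state. Let $h'$ be the compression of $h$ to $|s\rangle^\perp$. Omitting the all-zero qubits from the notation,
$$\Lambda U\Psi=(A_0\otimes I+A_1\otimes h')\Lambda\Psi+A_1v\otimes h|s\rangle .$$
By (6) and $\|h'\|\le1/2$, the first summand has squared norm at most $\|\Lambda\Psi\|^2-\frac34j_t^2$. For the same reasons, its inner product with the second summand has modulus at most $\frac32\gamma j_t$. Hence
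$$\|\Lambda U\Psi\|^2-\|\Lambda\Psi\|^2\le-\tfrac34j_t^2+3\gamma j_t+\gamma^2\le-3\gamma j_t+13\gamma^2,$$
where the last step uses $(j_t-4\gamma)^2\ge0$.

Initially $\Lambda\Psi=0$, and every gate other than a term gate on this register commutes with $\Lambda$. Summing over gates and registers gives
$$\sum_tj_t\le5\gamma T.\tag{7}$$

**A comparison process.** Replace each term gate $U$ by an isometry $U'$ defined as follows. On the trial state,
$$U'\big(v\otimes|s\rangle|0\rangle_i\big)=A_0v\otimes|s\rangle|0\rangle_i+A_1v\otimes|s\rangle|1\rangle_i .$$
On states in which a previously used qubit is $1$, set $U'=U$. The state $\Psi'$ of this process never has a $\Lambda$ component, so these two cases suffice.

Only term gates change $\langle\Psi|\Psi'\rangle$. If the trial state component of $\Psi'$ is $v'\otimes|\phi\rangle$, then by (6) the change equals the inner product of $\Psi$ with
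$$\Big(A_1^\dagger A_0v'\otimes h|s\rangle-A_1^\dagger A_1v'\otimes\big(1-\sqrt{1-h^2}\big)|s\rangle\Big)\otimes|0\cdots0\rangle .$$
We have $0\preceq1-\sqrt{1-h^2}\preceq h^2$ and $\langle s|h|s\rangle=0$. The trial state component of this vector therefore has norm at most $\gamma^2$. Its $\Lambda$ component is $A_1^\dagger$ applied to a vector of norm at most $2\gamma$. So the change has modulus at most $\gamma^2+2\gamma j_t$.

By (7), the final states satisfy $|\langle\Psi|\Psi'\rangle|\ge1-11\gamma^2T$. Their acceptance probabilities differ by at most $\sqrt{22\gamma^2T}$.

**Reduction to classical strings.** In the comparison process, a register stays in $|\phi\rangle$ until one of its qubits becomes $1$. Until then, state gates apply $B_1$, and term gates apply the instrument with Kraus operators $A_0,A_1$.

The position of the first $1$ remains recorded in the register. From then on the register is orthogonal to $|\phi\rangle$, so state gates apply $B_0$. Later term gates are diagonal in the label and in the remaining signs. They apply $A_+$ or $A_-$ according to independent signs of mean $b$, where $b$ has law $\pi$.

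The output is thus a fixed randomized function of independent strings drawn from $\nu_1$, one per register, of which at most $T$ coordinates are read in total. Setting $h=0$ shows that $\mathcal P(\mu_0)$ is given by the same function of strings drawn from $\mu_0$.

By convexity and additivity, the relative entropy of the $\mu_0$ strings with respect to the $\nu_1$ strings, restricted to the coordinates used by the circuit, is at most
$$-\eta T\ln(1-\sigma^2)\le\gamma^2T .$$
Pinsker's inequality bounds the difference in acceptance probability by $\sqrt{\gamma^2T/2}$. With (5),
$$\tfrac14\le\sqrt{22\gamma^2T}+\sqrt{\gamma^2T/2}\le6\gamma\sqrt T .$$
Since $\gamma^2=18\eta\delta^2$, part (a) follows.

### C. Circuits with Reuse

Change the registers from $L^2(\mu_0)$ to $L^2(\nu_1)$ one at a time. Fix the register being changed, let $R'$ be its number of state gates, and treat all other registers as ancillae.

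The global state is a vector-valued function $\psi(z)$, initially a constant unit vector. A term gate on this register acts pointwise by a unitary depending on one coordinate of $z$. A state gate on this register acts as
$$\psi\mapsto B_0\psi+(B_1-B_0)\,\mathbb E_\nu\psi .\tag{8}$$
Every other gate acts pointwise by a constant unitary. Let $\psi_t$ be the evolution for $\nu=\mu_0$, so that $\|\psi_t\|_{L^2(\mu_0)}=1$.

**Growth under the biased laws.** Put $\omega=\lfloor\sigma^{-2}\rfloor\ge\sigma^{-2}/2$. Suppose at most $\omega$ term gates act on the register between times $t'$ and $t$. By induction over the gates,
$$\psi_t(z)=U(z)\psi_{t'}(z)+c(z),$$
where $U(z)$ is unitary and $c$ depends on at most $\omega$ coordinates. The triangle inequality gives $\|c\|_{L^2(\mu_0)}\le2$.

On those coordinates, the density of $\mu_{\pm\sigma}$ with respect to $\mu_0$ has second moment at most $(1+\sigma^2)^\omega\le e$. By Cauchy–Schwarz, $\mathbb E_{\mu_{\pm\sigma}}\|c\|\le2\sqrt e<4$. Dividing the run into such intervals gives, at all times,
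$$\mathbb E_{\mu_{\pm\sigma}}\|\psi_t\|\le1+4(N_g/\omega+1)\le5+8\sigma^2N_g .$$

**Comparison of the two evolutions.** Applied to $\psi_t$, the versions of (8) for $\nu_1$ and $\mu_0$ differ by a constant vector. Its norm is at most
$$2\|\mathbb E_{\nu_1}\psi_t-\mathbb E_{\mu_0}\psi_t\|\le\eta\,(24+32\sigma^2N_g)=:\rho .$$
The gates for $\nu_1$ are unitary on $L^2(\nu_1)$. The two final functions are therefore within $R'\rho$ of each other in that norm.

Fix either outcome, accept or reject, and let $p$ and $p'$ be its probabilities before and after the change of register. Since $\nu_1\ge(1-2\eta)\mu_0$,
$$\sqrt{p'}\ge\sqrt{(1-2\eta)p}-R'\rho ,$$
and hence $p'\ge p-2\eta-2R'\rho$. This holds for both outcomes, so the acceptance probability changes by at most $2\rho(1+R')$.

Summing over registers and using (5) gives $2\rho R\ge1/4$. This is the first bound in (b).

For the second bound, take $n=1$ and $b_1\in\{0,-\sigma\}$. Then $p_0=1$ and $e_0=b_1$. The output is a randomized function of $T$ independent signs of mean $b_1$, so Pinsker's inequality gives $T=\Omega(\delta^{-2})$. We may take $N_g\le T$. Therefore $N_g+\delta^{-2}=O(T)$, and the second bound follows from the first. ∎
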